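\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Frequentist coverage in Bayesian inverse problems\\ with log-concave priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Credible intervals in linear inverse problems are shown to be confidence intervals for a large class of non-conjugate priors. For every symmetric log-concave prior, forward operator, linear functional and sample size, the equal-tailed 95\% credible interval has coverage at least $0.95-J(\mu_0)$. Here $J(\mu_0)$ is a penalty that the prior assigns to the true parameter; for Lasso, total variation and Besov priors it is the usual regularization penalty. For series priors with tails between Laplace and Gaussian the loss vanishes in the limit: coverage is asymptotically at least nominal for all injective operators and all functionals if and only if $J(\mu_0)<\infty$. The intervals are no longer, in order, than those of the Gaussian prior with the same covariance. In mildly ill-posed problems credible balls have coverage tending to one. No credible set is blown up by a constant factor, and the operator need not be diagonal in the basis of the prior.
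\end{abstract}

\section{Introduction}\label{s:intro}

This paper concerns the reliability of Bayesian error bars in the linear inverse problem
\begin{equation}\label{e:model}
Y=K\mu+\frac1{\sqrt n}Z .
\end{equation}
Here $\mu$ is an unknown element of a separable Banach space, $K$ is a known continuous linear map into a Hilbert space, and $Z$ is Gaussian white noise. A Bayesian analysis reports sets of prescribed posterior probability. We ask whether these credible sets contain the truth with the prescribed frequency when the data are generated with a fixed $\mu=\mu_0$.

The first answers, by Cox \cite{Cox} and Freedman \cite{Freedman}, were negative. Knapik, van der Vaart and van Zanten \cite{KVZ} then showed that the outcome depends on how the prior compares with the truth: credible sets are conservative if the prior is rough enough, and can have coverage zero otherwise. Their proofs evaluate explicit series. They need a Gaussian prior that is diagonal in the singular basis of $K$. The Gaussian theory has since been extended to data-driven smoothness \cite{SVZ}, to regression and credible bands \cite{ShangCheng,YBP}, and to functionals in nonlinear problems \cite{MNP,Baek}.

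Many priors in use are not Gaussian. The priors behind the Lasso, the elastic net and total variation regularization, and the Besov priors of \cite{LSS,DHS}, are chosen because they favour sparse or spatially inhomogeneous solutions. They are symmetric and log-concave, but their posteriors have no closed form. Contraction rates for non-Gaussian series priors are given in \cite{Ray,ADH,AW,DFG}. Much less is known about coverage. Bernstein--von Mises theorems apply to functionals, or weak norms, for which the rate is $n^{-1/2}$ \cite{CN,GR}. General results for sieve priors enlarge the credible set \cite{RS}. There are finite-sample results for a scalar parameter \cite{CB,MS,DSH}. We know of no result that gives nominal coverage for a Laplace prior, a general operator and a functional such as the value of $\mu$ at a point.

We show that the positive conclusion of \cite{KVZ} needs neither conjugacy nor a common basis. Let $J$ be the penalty of the prior, defined in Section~\ref{s:prior}. For the priors just named, written formally as $e^{-V(\mu)}d\mu$, it is equal to $V$. The main result, Theorem~\ref{t:finite}, implies that for every symmetric log-concave prior and $\gamma\le0.05$,
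\begin{equation}\label{e:headline}
\Pr_{\mu_0}\bigl(L\mu_0\in\text{equal-tailed $(1-\gamma)$-credible interval for }L\mu\bigr)\ \ge\ 1-\gamma-J(\mu_0).
\end{equation}
This holds for all $K$, all $n$ and all continuous linear functionals $L$, in any dimension. If $J(\mu_0)$ is finite but not small, the level $1-\gamma$ is restored by moving the posterior quantiles outward by $2\sqrt{J(\mu_0)}$ on the normal scale. For series priors this correction is unnecessary as $n\to\infty$. In fact, the parameters of finite penalty are exactly those at which credible intervals are asymptotically valid in every identifiable linear inverse problem (Theorem~\ref{t:asym}). We also bound the length of the intervals and treat credible balls.

The proof of \eqref{e:headline} uses no approximation of the posterior by a normal law. It has two steps. First, the posterior probability of any fixed set, transformed to the normal scale, is a 1-Lipschitz function of the noise. By Gaussian isoperimetry it fluctuates about its median no more than a standard normal variable. This Lipschitz property is a form of the privacy bound of Gopi, Lee and Liu \cite{GLL}. Second, the median is zero if the truth is the centre of the prior, and log-concavity of the marginal likelihood shows that moving the truth changes the posterior by a R\'enyi divergence of at most $2J(\mu_0)$, whatever the noise. For a single normal observation and $\mu_0=0$, the conclusion follows from the comparison of posterior probabilities and one-sided $p$-values by Casella and Berger \cite{CB}.

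Section~\ref{s:problem} makes the problem precise and Section~\ref{s:prior} introduces the priors. Linear functionals are treated in Section~\ref{s:linear}, the full parameter in Section~\ref{s:full}, and Besov priors in Section~\ref{s:example}. Sections~\ref{s:proofs} and~\ref{s:tech} contain the proofs and the lemmas on which they rest.

We write $\Phi$ and $\phi$ for the standard normal distribution function and density, the latter in any dimension, and $\nu(f)=\int f\,d\nu$. The notation $a\lesssim b$ means that $a\le Cb$ for a constant $C$, and $a\asymp b$ that $a\lesssim b\lesssim a$.

\section{Description of the problem}\label{s:problem}

Let $\BB$ be a separable Banach space, $H$ a separable Hilbert space and $K:\BB\to H$ continuous and linear. The noise is the centred Gaussian process $(Z_a:a\in H)$ with $\E Z_aZ_b=\ip ab$, and \eqref{e:model} means that we observe $Y_a=\ip{K\mu}a+n^{-1/2}Z_a$ for all $a\in H$. The choice $H=\RR^k$ gives discrete observations, and in particular linear regression with an arbitrary design matrix. We do not assume that $K$ is injective unless we say so.

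For a prior $\Pi$ on the Borel sets of $\BB$, the posterior $\Pi(\cdot\mid Y)$ has density proportional to $\exp(nY_{K\mu}-n\|K\mu\|^2/2)$ relative to $\Pi$. The symbols $\Pr_{\mu_0}$ and $\E_{\mu_0}$ refer to data generated with $\mu=\mu_0$.

A \emph{functional} is a continuous linear map $L:\BB\to\RR$ that is not almost surely constant under the prior. Point evaluations are included if $\BB$ is a space of continuous functions. For $c>0$ let $I_L(c)$ be the closed interval between the posterior quantiles of $L\mu$ of levels $\Phi(-c)$ and $\Phi(c)$. With $c_\gamma=\Phi^{-1}(1-\gamma/2)$, the interval $I_L(c_\gamma)$ is the equal-tailed credible interval of level $1-\gamma$.

The position of the truth in the posterior is measured by the score
\begin{equation}\label{e:U}
U_L=\Phi^{-1}\bigl(\Pi(L\mu\le L\mu_0\mid Y)\bigr).
\end{equation}
For the priors below, the posterior law of $L\mu$ has a log-concave density. Therefore $L\mu_0\in I_L(c)$ if and only if $|U_L|\le c$. Posterior quantiles are exact confidence bounds when $U_L$ is standard normal.

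\section{Priors and their penalties}\label{s:prior}

A probability measure on $\RR^k$ is \emph{log-concave} if it has a log-concave density on some affine subspace. A probability measure on $\BB$ is log-concave if all its continuous linear images in finite-dimensional spaces are \cite{Borell}. It is \emph{symmetric} if it is invariant under $\mu\mapsto-\mu$.

For $h\in\BB$ let $\Pi^h$ be the law of $\mu-h$ under $\Pi$. If $\Pi^h$ is equivalent to $\Pi$, then so is $\Pi^{-h}$. In that case we set $\rho_h=d\Pi^h/d\Pi$ and define the \emph{penalty} $J(h)$ as the smallest number in $[0,\infty]$ such that
\begin{equation}\label{e:J}
\rho_h\,\rho_{-h}\ge e^{-2J(h)},\qquad\Pi\text{-almost surely}.
\end{equation}
Otherwise we set $J(h)=\infty$. Clearly $J(-h)=J(h)$, and $J$ does not change if the prior is translated. Multiplying $\mu$ by a scale $\tau$ changes the penalty to $J(h/\tau)$.

The asymptotic results are for the following priors.

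\begin{assumption}\label{a:series}
The prior is the law of an almost surely convergent series $\sum_i\xi_ie_i$, where $(e_i)$ is a finite or infinite Schauder basis of $\BB$. The $\xi_i$ are independent, with variance $v$ and density proportional to $e^{-V}$. The function $V$ is convex with $V(0)=0$, and this density is a scale mixture of centred normal densities.
\end{assumption}

Such a prior is symmetric and log-concave. Examples are $V(t)=|t|^r$ with $1\le r\le2$ \cite{West}, and the logistic, hyperbolic and elastic net densities. The scales of the coefficients are absorbed in the $e_i$ and are arbitrary.

\begin{proposition}[Penalty]\label{p:penalty}
\begin{enumerate}
\item[(i)] If $\BB=\RR^d$ and $\Pi$ has density proportional to $e^{-V}$, where $V$ is a sum of seminorms and nonnegative quadratic forms, then $J=V$.
\item[(ii)] If $\Pi$ is centred Gaussian, then $J(h)$ is half the squared Cameron--Martin norm of $h$.
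\item[(iii)] Under Assumption~\ref{a:series}, $J(\sum_ih_ie_i)=\sum_iV(h_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $-\log(\rho_h\rho_{-h})(u)=V(u+h)+V(u-h)-2V(u)$. This is continuous in $u$, and
\begin{equation}\label{e:par}
0\le V(u+h)+V(u-h)-2V(u)\le2V(h),
\end{equation}
with equality on the right at $u=0$. Part (ii) is the Cameron--Martin formula.

(iii) The function $s\mapsto e^{-V(\sqrt s)}$ is a Laplace transform, so $s\mapsto V(\sqrt s)$ is concave, and hence subadditive. Thus $V(u+h)+V(u-h)\le2V(\sqrt{u^2+h^2})\le2V(u)+2V(h)$, and \eqref{e:par} holds in each coordinate. It follows that the Hellinger affinity between the laws of $\xi_i$ and $\xi_i-h_i$ is at least $e^{-V(h_i/2)}\ge e^{-V(h_i)}$. By Kakutani's theorem, $\Pi^h$ and $\Pi$ are equivalent if $\sum_iV(h_i)<\infty$. Whenever they are equivalent, $-\log(\rho_h\rho_{-h})$ is the sum over the coordinates of the expressions in \eqref{e:par}. Any finite number of these are close to their upper bounds with positive probability.
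\end{proof}

Part (i) covers the Lasso, group Lasso, elastic net and nuclear norm priors. It also covers total variation priors on a grid, with a boundary condition that makes them proper.

As a benchmark for length we use the posterior variance of $L\mu$ under the \emph{Gaussian} prior with the same covariance as $\Pi$. Under Assumption~\ref{a:series} it is
\begin{equation}\label{e:sn}
\begin{split}
s_n^2(L)&=\inf_{a\in H}\Bigl\{\frac{\|a\|^2}n+\var_\Pi\bigl(L\mu-\ip a{K\mu}\bigr)\Bigr\}\\
&=\sup\Bigl\{(Lh)^2:\ h=\sum_ih_ie_i,\ \frac1v\sum_ih_i^2+n\|Kh\|^2\le1\Bigr\}.
\end{split}
\end{equation}
To see the equality, note that $x\mapsto\sqrt v\sum_ix_ie_i$ maps $\ell_2$ continuously into $\BB$, because $v\sum_i(Le_i)^2\le\|L\|^2\,\Pi(\|\mu\|^2)$ for every $L$. Let $\tilde K$ and $l$ be the compositions of this map with $K$ and $L$. Then both expressions equal $\ip l{(I+n\tilde K^*\tilde K)^{-1}l}$. In particular, $s_n(L)\to0$ if $K$ is injective.

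\section{Recovering linear functionals}\label{s:linear}

The first theorem is not asymptotic, and its bounds do not involve $K$, $L$, $n$ or the dimension.

\begin{theorem}[Credibility for fixed $n$]\label{t:finite}
Let $\Pi$ be log-concave, and let $K$ and $n$ be arbitrary.
\begin{enumerate}
\item[(i)] If $0<\Pi(L\mu\le L\mu_0)<1$, then $U_L$ has a median $M_L$ under $\Pr_{\mu_0}$ such that, for all $t\ge0$,
\[
\Pr_{\mu_0}(U_L>M_L+t)\le\Phi(-t),\qquad\Pr_{\mu_0}(U_L<M_L-t)\le\Phi(-t).
\]
\item[(ii)] If $\Pi$ is symmetric and $J(\mu_0)<\infty$, then \textup{(i)} applies to every functional $L$, and
\[
|M_L|\le2\sqrt{J(\mu_0)}.
\]
\item[(iii)] In the situation of \textup{(ii)}, the interval $I_L\bigl(c_\gamma+2\sqrt{J(\mu_0)}\bigr)$ has coverage at least $1-\gamma$. If $\gamma\le0.05$ or $J(\mu_0)\le c_\gamma^2/4$, then
\[
\Pr_{\mu_0}\bigl(L\mu_0\in I_L(c_\gamma)\bigr)\ge1-\gamma-J(\mu_0).
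\]
\end{enumerate}
\end{theorem}

Part (i) says that a log-concave posterior never understates sampling variability, at any quantile. Coverage can be lost only through the shift $M_L$, which plays the role of the standardized bias. Part (ii) bounds this shift by the penalty. In particular $I_L(c_\gamma+2\sqrt R)$ is an honest confidence interval over $\{\mu_0:J(\mu_0)\le R\}$, for every $n$.

There is little room for improvement. In the scalar problem with a normal prior of increasing variance, $U_L$ tends to a standard normal variable, so (i) is sharp. For a Gaussian prior and $K=0$ we have $\sup_L|M_L|=\sqrt{2J(\mu_0)}$, so (ii) is sharp up to a factor $\sqrt2$. Log-concavity cannot be omitted. In the scalar problem with $K=n=1$, $\mu_0=0$ and a prior uniform on $\{-b,b\}$, the posterior probability of $\{\mu\le0\}$ is $1/(1+e^{2bZ})$, which concentrates near 0 and 1 as $b\to\infty$.

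Because the theorem controls all quantiles, it extends to simultaneous statements and to some nonlinear ones. Let $\Pi$ be symmetric and $J(\mu_0)\le R$.

For functionals $L_1,L_2,\ldots$ and levels with $\sum_j\gamma_j\le\gamma$, the union bound shows that the set $\{\mu:L_j\mu\in I_{L_j}(c_{\gamma_j}+2\sqrt R)\text{ for all }j\}$ has both posterior probability and coverage at least $1-\gamma$. This gives simultaneous bands on a grid of any size.

Next let $C$ be an open convex set that does not contain $\mu_0$. It lies in an open half-space with $\mu_0$ on its boundary, and hence
\[
\Pr_{\mu_0}\bigl(\Pi(C\mid Y)>\Phi(t+2\sqrt R)\bigr)\le\Phi(-t),\qquad t\ge0 .
\]
So a false convex hypothesis rarely receives high posterior probability. The choice $C=\{\mu:\Psi(\mu)<\Psi(\mu_0)\}$ validates upper credible bounds for every continuous convex functional $\Psi$, such as the maximum of a function.

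As the noise vanishes, the size of the penalty ceases to matter, and only its finiteness does.

\begin{theorem}[Credibility as $n\to\infty$]\label{t:asym}
Let $\Pi$ satisfy Assumption~\ref{a:series} and let $\mu_0\in\BB$.
\begin{enumerate}
\item[(i)] If $J(\mu_0)<\infty$ and $K$ is injective, then $\sup_L|M_L|\to0$, and for every $\gamma\in(0,1)$
\[
\liminf_{n\to\infty}\ \inf_L\ \Pr_{\mu_0}\bigl(L\mu_0\in I_L(c_\gamma)\bigr)\ge1-\gamma .
\]
\item[(ii)] If $J(\mu_0)=\infty$, then there are an injective $K:\BB\to\ell_2$ and a functional $L$, neither depending on $n$, such that for every $\gamma\in(0,1)$
\[
\liminf_{n\to\infty}\Pr_{\mu_0}\bigl(L\mu_0\in I_L(c_\gamma)\bigr)=0 .
\]
\end{enumerate}
\end{theorem}

Part (i) applies to mildly and severely ill-posed problems alike, and does not require a stability estimate. It also shows that, for large $n$, the term $2\sqrt R$ in the two preceding displays of simultaneous and convex statements may be replaced by any positive number.

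For the Gaussian prior with variances $i^{-1-2\alpha}$, the penalty is finite if and only if $\mu_0$ has Sobolev smoothness $\beta=\alpha+1/2$. This is the cut-off found for diagonal problems in \cite[Theorem 5.3]{KVZ}. Theorem~\ref{t:asym} identifies the general form of that cut-off. The condition is the one under which penalized least squares is usually studied, namely that the truth has finite penalty. For a given $K$ and $L$ it may of course be stronger than needed. A draw from an infinite series prior has infinite penalty almost surely, which is consistent with the negative results of \cite{Cox,Freedman}.

Coverage is of interest only if the intervals are short.

\begin{theorem}[Contraction]\label{t:length}
There is a universal constant $C$ such that, under Assumption~\ref{a:series}, for all $K$, $n$, $L$ and $\mu_0$ with $J(\mu_0)<\infty$,
\[
\E_{\mu_0}\int(L\mu-L\mu_0)^2\,d\Pi(\mu\mid Y)\le Ce^{J(\mu_0)}s_n^2(L).
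\]
\end{theorem}

By Chebyshev's inequality the expected length of $I_L(c)$ is then $O(s_n(L))$, uniformly over $\{J\le R\}$. Suppose that $V(t)\lesssim t^2$, as for the Gaussian, logistic and hyperbolic densities. Then this order is optimal for every $K$ and $L$, by the usual two-point argument \cite{Donoho,Low}. Indeed, let $h$ attain the supremum in \eqref{e:sn} and let $\eps$ be small. Then $J(\eps h)\le R$, and the total variation distance between $\Pr_0$ and $\Pr_{\eps h}$ is at most $\eps$. Any interval with coverage $1-\gamma$ on $\{J\le R\}$ therefore has length at least $\eps s_n(L)$ with $\Pr_0$-probability at least $1-2\gamma-\eps$. Section~\ref{s:example} gives an optimality result that includes Laplace priors.

\section{Recovering the full parameter}\label{s:full}

In this section $\BB$ is a Hilbert space. Let $\hat\mu$ and $\Sigma$ be the mean and the covariance operator of the posterior. The credible ball is $\{\mu:\|\mu-\hat\mu\|\le r_{n,\gamma}\}$, where $r_{n,\gamma}$ is the smallest radius that gives posterior probability at least $1-\gamma$. In contrast to the Gaussian case, $\Sigma$ and $r_{n,\gamma}$ depend on the data. Define, at the centre of the prior,
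\[
T_n^2=\E_0\|\hat\mu\|^2,\qquad S_n^2=\E_0\tr\Sigma,\qquad\sigma_n^2=\E_0\|\Sigma\|_{\rm op}.
\]
These measure the error of the posterior mean, the total spread of the posterior, and its largest spread in a single direction.

\begin{theorem}[Error and radius]\label{t:ball}
Let $\Pi$ be symmetric and log-concave, and let $K$ and $n$ be arbitrary. Then $T_n\le S_n$. For all $\eps,\gamma\in(0,1)$ and $R>0$ there is a constant $C$, depending only on these three numbers, such that whenever $J(\mu_0)\le R$,
\[
\Pr_{\mu_0}\Bigl(\bigl|\|\hat\mu-\mu_0\|-T_n\bigr|\le C\sigma_n,\ \ |r_{n,\gamma}-S_n|\le C\sigma_n\Bigr)\ge1-\eps .
\]
\end{theorem}

The truth thus lies in the credible ball, up to a margin of the order of a single posterior standard deviation. The ball itself has coverage tending to one if $\sigma_n=o(S_n-T_n)$. We verify this in the mildly ill-posed problem, with the assumption of common eigenfunctions in \cite{KVZ} replaced by an equivalence of norms.

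\begin{theorem}[Credibility]\label{t:mild}
Let $(f_i)_{i\ge1}$ be an orthonormal basis of $\BB$, and let Assumption~\ref{a:series} hold with $e_i=i^{-1/2-\alpha}f_i$ for some $\alpha>0$. Suppose that, for some $p\ge0$,
\begin{equation}\label{e:link}
\|K\mu\|^2\asymp\sum_ii^{-2p}\ip\mu{f_i}^2,\qquad\mu\in\BB .
\end{equation}
Then $T_n\asymp S_n\asymp S_n-T_n\asymp n^{-\alpha/(1+2\alpha+2p)}$ and $\sigma_n=o(S_n)$. Consequently, for every $\gamma\in(0,1)$ and $R>0$,
\[
\inf_{J(\mu_0)\le R}\Pr_{\mu_0}\bigl(\|\hat\mu-\mu_0\|\le r_{n,\gamma}\bigr)\to1 .
\]
\end{theorem}

The radius has the same order as the actual error of the posterior mean. Unlike Theorem~\ref{t:asym}, this result is not sharp in its condition on the truth. In the diagonal Gaussian case, \cite[Theorem 4.2]{KVZ} needs only smoothness $\beta>\alpha$, whereas a finite penalty means $\beta\ge\alpha+1/2$. Accordingly, we do not claim that the radius is minimax over $\{J\le R\}$. We also do not treat priors whose scale is chosen from the data.

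\section{Example---Besov priors}\label{s:example}

Let $(\psi_{jl})$ be a sufficiently regular orthonormal wavelet basis on the $d$-dimensional torus, with $j\ge0$ the resolution level. For $\beta>0$, $1\le r\le2$ and $\tau>0$, consider the prior of \cite{LSS,DHS},
\[
\mu=\tau\sum_{j,l}2^{-j(\beta+d/2)}\xi_{jl}\psi_{jl},\qquad V(t)=|t|^r .
\]
Fix $\delta\in(0,\beta)$. Let $\BB$ consist of the functions whose wavelet coefficients satisfy $2^{j(\delta+d/2)}\max_l|\mu_{jl}|\to0$, normed by the supremum of this sequence. Then Assumption~\ref{a:series} holds and point evaluations are continuous. By Proposition~\ref{p:penalty},
\[
J(\mu)=\tau^{-r}\|\mu\|^r_{B^s_{rr}},\qquad s=\beta+d/r,
\]
with the Besov norm in its wavelet form.

Let $K:\BB\to H$ be any continuous operator and $\mu_0\in B^s_{rr}$. By Theorem~\ref{t:finite}, the 95\% credible interval for $\mu(x)$ has coverage at least $0.95-\tau^{-r}\|\mu_0\|^r_{B^s_{rr}}$, for all $x$ and $n$. If $K$ is injective, then by Theorem~\ref{t:asym} the asymptotic coverage is at least $0.95$, uniformly in $x$, whatever the value of $\tau$.

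Suppose now that $\|K\mu\|$ is equivalent to the Sobolev norm of order $-p$. Examples are convolution with a kernel whose Fourier coefficients are of exact order $(1+|m|)^{-p}$, and, with $p=2$, the solution operator of $-\operatorname{div}(a\nabla u)+u=\mu$ for a smooth positive $a$. Neither is diagonal in the wavelet basis in general. For $L\mu=\mu(x)$, formula \eqref{e:sn} and the bound $\sum_l\psi_{jl}(x)^2\lesssim2^{jd}$ give
\[
s_n^2(L)\lesssim\sum_j\frac{2^{jd}}{2^{j(2\beta+d)}+n2^{-2jp}}\asymp n^{-2\beta/(2\beta+2p+d)} .
\]
By Theorem~\ref{t:length} the intervals have expected length $O(n^{-\beta/(2\beta+2p+d)})$.

No honest interval over a ball of $B^s_{rr}$ is shorter in order. To see this, take a smooth, compactly supported $g$ with $g(0)=1$ and more than $p$ vanishing moments. Put $h=\eps2^{-j\beta}g(2^j(\cdot-x))$, with $2^j\asymp n^{1/(2\beta+2p+d)}$. Then $\|h\|_{B^s_{rr}}\lesssim\eps$, $n\|Kh\|^2\lesssim\eps^2$ and $h(x)=\eps2^{-j\beta}$, so the two-point argument applies. Thus the pointwise credible intervals of every Besov prior from Laplace to Gaussian have both asymptotically valid coverage and the minimax order of length.

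\section{Proofs}\label{s:proofs}

Put $A=\sqrt nK$. For $h\in\BB$ define the random probability measure
\begin{equation}\label{e:nu}
\nu^h(du)\propto\exp\bigl(Z_{Au}-\tfrac12\|Au\|^2\bigr)\,\Pi^h(du).
\end{equation}
If the true parameter is $h$, then $\nu^h$ is the posterior law of $\mu-h$. All these measures are defined in terms of the same noise, to which $\Pr$ and $\E$ refer. We write $\nu=\nu^0$, and $\bar\nu=\E\nu$ for its mean measure.

Fix an orthonormal basis of $H$. Let $A_k$ and $Z_k$ consist of the first $k$ coordinates of $A$ and $Z$, and for $z\in\RR^k$ set
\begin{equation}\label{e:nuz}
\nu^h_z(du)=\frac{\phi(z-A_ku)}{p(z+A_kh)}\,\Pi^h(du),\qquad p(y)=\int\phi(y-A_k\mu)\,\Pi(d\mu).
\end{equation}
Then $\nu^h_{Z_k}$ is the analogue of $\nu^h$ for the first $k$ observations. We write $\nu_z=\nu_z^0$.

\subsection{Proof of Theorem \ref{t:finite}}

Let $B=\{u:Lu\le0\}$, so that $U_L=\Phi^{-1}(\nu^{\mu_0}(B))$.

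(i) By Lemma~\ref{l:data}, applied to the log-concave measure $\Pi^{\mu_0}$, the variable $U_k=\Phi^{-1}(\nu^{\mu_0}_{Z_k}(B))$ is a 1-Lipschitz function of $Z_k$. By Gaussian isoperimetry it satisfies the two tail bounds, relative to its median $M_k$. By Lemma~\ref{l:finite}, $U_k\to U_L$ in probability. The limit is finite, because the posterior is equivalent to the prior. Hence the $M_k$ are bounded and converge along a subsequence to some $M_L$. The events in the tail bounds are defined by strict inequalities, so the bounds pass to the limit. Taking $t=0$ shows that $M_L$ is a median.

(ii) Write $J=J(\mu_0)$. We have $\Pi(B)=1/2$ and $\Pi^{\mu_0}$ is equivalent to $\Pi$, so (i) applies. Let $q_0=\nu(B)$ and $q=\nu^{\mu_0}(B)$. Replacing $Z$ by $-Z$ reflects $\nu$ in the origin, and so replaces $q_0$ by $1-q_0$. Therefore
\begin{equation}\label{e:half}
\Pr(q_0\le1/2)\ge1/2,\qquad\Pr(q_0\ge1/2)\ge1/2 .
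\end{equation}
By Lemma~\ref{l:truth}, $(q-q_0)^2\le(e^{2J}-1)q(1-q)$. If $q_0\le1/2<q$, then the left side is at least $(q-1/2)^2=1/4-q(1-q)$, whence
\[
e^{-2J}\le4q(1-q)=1-\bigl(2\Phi(U_L)-1\bigr)^2\le e^{-U_L^2/2}.
\]
The last step compares the standard normal measure of the square $[-x,x]^2$ with that of the inscribed disc, which is $1-e^{-x^2/2}$. Thus $U_L\le2\sqrt J$ on the event $\{q_0\le1/2\}$, which has probability at least $1/2$. If $M_L>2\sqrt J$, this contradicts the second bound in (i) for small $t>0$. The inequality $M_L\ge-2\sqrt J$ follows in the same way.

(iii) The first claim is immediate. If $J\le c_\gamma^2/4$, then $|M_L|\le c_\gamma$, and by (i)
\begin{equation}\label{e:taylor}
\Pr(|U_L|>c_\gamma)\le\Phi(-c_\gamma+M_L)+\Phi(-c_\gamma-M_L)\le\gamma+\phi(1)M_L^2,
\end{equation}
because $|\Phi''|\le\phi(1)$. It remains to note that $4\phi(1)<1$.

If $\gamma\le0.05$, then $c_\gamma^2/4\ge1-\gamma$. This is clear for $c_\gamma\ge2$, and otherwise $c_\gamma^2/4>0.96>2\Phi(2)-1>1-\gamma$. So the claim is trivial when $J>c_\gamma^2/4$. \qed

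\subsection{Proof of Theorem \ref{t:length}}

By Lemma~\ref{l:truth} and Jensen's inequality,
\[
\E\,\nu^{\mu_0}(L^2)\le e^{J(\mu_0)}\,\E\,\nu(L^4)^{1/2}\le e^{J(\mu_0)}\,\bar\nu(L^4)^{1/2}.
\]
By Lemma~\ref{l:mean}, $\bar\nu$ is log-concave and $\bar\nu(L^2)\le3s_n^2(L)$. By Borell's lemma, $\bar\nu(L^4)^{1/2}\le C\bar\nu(L^2)$. \qed

\subsection{Proof of Theorem \ref{t:asym}}

Write $\mu_0=\sum_ih_ie_i$, and let $\xi_i(u)$ denote the coordinates of $u\in\BB$. These are continuous functionals.

(i) We first show that $\Delta_n=\sup_B|\nu^{\mu_0}(B)-\nu(B)|$ tends to zero in probability. Given $\delta>0$, choose $m$ with $\sum_{i>m}V(h_i)\le\delta$, and set $h'=\sum_{i\le m}h_ie_i$. By Lemma~\ref{l:truth}, the total variation distance between $\nu^{\mu_0}$ and $\nu^{h'}$ is at most $(e^{2\delta}-1)^{1/2}$, for every $n$.

By \eqref{e:nu}, $d\nu^{h'}/d\nu$ is proportional to $\rho_{h'}$. This is a fixed, positive, continuous function of $(\xi_1,\ldots,\xi_m)$. So the two measures, conditioned on $G=\{\max_{i\le m}|\xi_i|\le\eta\}$, are within $\delta$ of each other if $\eta$ is small enough. Since $K$ is injective, Lemma~\ref{l:mean} gives $\bar\nu(\xi_i^2)\le3s_n^2(\xi_i)\to0$ for each $i$. Hence $\nu(G^c)\to0$ in probability, and by Lemma~\ref{l:truth} also $\nu^{h'}(G^c)\to0$. As $\delta$ is arbitrary, $\Delta_n\to0$.

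Fix $\eps>0$. By \eqref{e:half}, for every $L$,
\[
\Pr(U_L\le\eps)\ge1/2-\Pr\bigl(\Delta_n>\Phi(\eps)-1/2\bigr).
\]
The right side does not depend on $L$, and eventually exceeds $\Phi(-\eps)$. By Theorem~\ref{t:finite}(i) this forces $M_L\le2\eps$ for all $L$. Likewise $M_L\ge-2\eps$. The coverage statement now follows from \eqref{e:taylor}, which requires only $|M_L|\le c_\gamma$.

(ii) The idea is to construct blocks of coordinates on which the data are precise in all directions except that of the truth. Concavity of $s\mapsto V(\sqrt s)$ gives $V(t/2)\ge V(t)/4$. We can therefore partition the indices into finite blocks $I_1,I_2,\ldots$ with $\sum_{i\in I_j}V(h_i/2)\ge j$. Let $\mu^{(j)}$ and $h^{(j)}$ be the vectors of coordinates of $\mu$ and $\mu_0$ in block $j$. Let $Q_j$ be the Euclidean projection onto the line through $h^{(j)}$, and define $L_j$ by $Q_j\mu^{(j)}=(L_j\mu)h^{(j)}$. Then $L_j\mu_0=1$.

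\emph{One block.} Suppose that we observe $D\mu^{(j)}$ with standard normal noise, where $D=a(I-Q_j)+bQ_j$ and $a,b>0$. Put $V_j(x)=\sum_{i\in I_j}V(x_i)$. When the truth is $h^{(j)}$ and the noise is $z$, the posterior density of $t=L_j\mu$ is proportional to
\[
\exp\Bigl(-\tfrac12\bigl|Q_jz-b(t-1)h^{(j)}\bigr|^2\Bigr)\ \E\exp\Bigl(-V_j\bigl(th^{(j)}+a^{-1}(I-Q_j)(z-G)\bigr)\Bigr),
\]
where the expectation is over a standard normal vector $G$. Since $V$ grows at least linearly and the two terms in the argument of $V_j$ are orthogonal, this is bounded by $Ce^{-c|t|}$, uniformly in $a$ and $b$.

As $a\to\infty$ and $b\to0$, the posterior therefore converges in total variation to the density proportional to $e^{-W(t)}$, where $W(t)=V_j(th^{(j)})$. The function $W$ is even and convex, with $W(0)=0$ and $W(1/2)\ge j$. So $W(t+1/2)\ge W(t)+j$ for $t\ge0$, and the limit gives mass at most $e^{-j}/2$ to $\{t>1/2\}$. Fix $D=D_j$ such that the expected posterior probability of $\{L_j\mu>1/2\}$ is at most $e^{-j}$.

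\emph{All blocks.} For positive weights $w_j$ and integers $n_1<n_2<\cdots$ to be chosen, put
\[
K\mu=\bigl(n_j^{-1/2}D_j\mu^{(j)}\bigr)_{j\ge1},\qquad L=\sum_jw_jL_j .
\]
The posterior is a product over the blocks. Let $d_j(n)=\E_{\mu_0}\int|L_j\mu-1|\,d\Pi(\mu\mid Y)$. Apply Theorem~\ref{t:length} to block $j$ alone, on which the penalty is finite. It shows that $d_j(n)\le C_j$ for a constant $C_j$ that depends on neither $n$ nor $n_j$. It also shows that $d_j(n)\to0$ as $n\to\infty$ with $n_j$ fixed.

First choose the $w_j$ recursively such that $w_j\|L_j\|\le2^{-j}$ and $w_jC_j\le2^{-j}\min_{i<j}w_i$. Then choose the $n_j$ recursively, so large that the $j$th component of $K$ has operator norm at most $2^{-j}$ and $\sum_{i<j}w_id_i(n_j)\le2^{-j}w_j$. Then $K$ and $L$ are continuous, and $K$ is injective.

At $n=n_j$, the variable $(L\mu-L\mu_0)/w_j$ equals $L_j\mu-1$ plus a term whose expected posterior absolute mean is at most $2^{1-j}$. Hence
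\[
\E_{\mu_0}\Pi(L\mu\ge L\mu_0\mid Y)\le e^{-j}+2^{2-j}\to0 .
\]
Thus $U_L\to\infty$ in probability along $(n_j)$. \qed

\subsection{Proof of Theorem \ref{t:ball}}

Let $m$ and $\Sigma$ be the mean and covariance of $\nu$. Put $s^2=\tr\Sigma$ and $\sigma^2=\|\Sigma\|_{\rm op}$, so that $T_n^2=\E\|m\|^2$, $S_n^2=\E s^2$ and $\sigma_n^2=\E\sigma^2$. Summing Lemma~\ref{l:mean}(ii) over an orthonormal basis gives $T_n\le S_n$.

Consider the same quantities for $\nu_z$, as functions of $z\in\RR^k$. By Lemma~\ref{l:data}, the derivative of $m$ has operator norm at most $\sigma$. The derivative of $s^2$ in a unit direction $a$ is $\cov_{\nu_z}(\|u-m\|^2,\ip a{A_ku})$. By Lemmas~\ref{l:data} and~\ref{l:shell} this is at most $C\sigma s$ in absolute value, so $|\nabla s|\le C\sigma$. The Gaussian Poincar\'e inequality now gives
\[
\var\|m\|\le\E\sigma^2,\qquad\var s\le C^2\,\E\sigma^2 .
\]
By Lemma~\ref{l:mean}(i) these inequalities persist as $k\to\infty$. For any $X\ge0$ we have $0\le(\E X^2)^{1/2}-\E X\le(\var X)^{1/2}$. Consequently $\|m\|-T_n$, $s-S_n$ and $\sigma$ all have $L_2$-norm bounded by a universal multiple of $\sigma_n$.

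Now let $J(\mu_0)\le R$. The mean of $\nu^{\mu_0}$ is $\hat\mu-\mu_0$, and Lemma~\ref{l:truth}, applied to linear functions, gives $\|\hat\mu-\mu_0-m\|\le e^R\sigma$. By Lemma~\ref{l:shell},
\[
\nu\bigl((\|u-m\|-s)^2\bigr)\le s^{-2}\var_\nu\|u-m\|^2\le C^2\sigma^2 .
\]
Chebyshev's inequality and Lemma~\ref{l:truth} yield $\nu^{\mu_0}\bigl(|\|u-m\|-s|>M\sigma\bigr)\le Ce^R/M$. Choose $M$ so that the right side is smaller than $\min(\gamma,1-\gamma)$. Then $|r_{n,\gamma}-s|\le(M+e^R)\sigma$. The theorem follows from Markov's inequality. \qed

\subsection{Proof of Theorem \ref{t:mild}}

Put $N=n^{1/(1+2\alpha+2p)}$, and keep the notation of the preceding proof. The coordinates are $\xi_i(u)=i^{1/2+\alpha}\ip u{f_i}$.

\emph{Total spread.} By \eqref{e:sn} and \eqref{e:link}, $s_n^2(\ip\cdot{f_i})\lesssim\min(i^{-1-2\alpha},i^{2p}/n)$. Summing Lemma~\ref{l:mean}(iii) over $i$ gives $S_n^2+T_n^2=\bar\nu(\|u\|^2)\lesssim N^{-2\alpha}$.

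\emph{Largest spread.} Split a unit vector as $l=l'+l''$, where $l'$ is its projection on $f_1,\ldots,f_M$. By \eqref{e:link}, $|\ip{l'}u|\lesssim M^pn^{-1/2}\|Au\|$. So $\ip{l'}u=\ip a{Au}$ for some $a$ with $\|a\|\lesssim M^pn^{-1/2}$, and by Lemma~\ref{l:mean}(ii) its variance under $\nu$ is $O(M^{2p}/n)$. The variance of $\ip{l''}u$ is at most $\sum_{i>M}i^{-1-2\alpha}\nu(\xi_i^2)$. Neither bound depends on $l$, and $\bar\nu(\xi_i^2)\le v$ by Lemma~\ref{l:mean}(iii). With $M\asymp n^{1/(2\alpha+2p)}$ we obtain
\[
\sigma_n^2\lesssim M^{2p}/n+M^{-2\alpha}\lesssim n^{-\alpha/(\alpha+p)}=o(N^{-2\alpha}).
\]

\emph{The gap.} Under $\nu_z$, the conditional density of $\xi_i$ given the other coordinates is proportional to $\exp(-V(t)+\eta t-b^2t^2/2)$, where
\[
b=|A_ke_i|,\qquad\eta=\ip{A_ke_i}{z-A_ku}+b^2\xi_i .
\]
(The variable $\eta$ does not depend on $\xi_i$.) Let $z=Z_k$ and draw $u$ from $\nu_z$. By Lemma~\ref{l:mean}(ii) and (iii), $\eta$ has $L_2$-norm at most $b+\sqrt2b+b^2\sqrt v$. The variance of the conditional density tends to $v$ as $(\eta,b)\to(0,0)$. Hence there is $b_0>0$, depending only on $V$, such that $\E\var_{\nu_{Z_k}}\xi_i\ge3v/4$ whenever $b\le b_0$.

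By \eqref{e:link}, $b^2\lesssim(N/i)^{1+2\alpha+2p}$, uniformly in $k$. Letting $k\to\infty$, we find a constant $C_0\ge1$ such that
\begin{equation}\label{e:tail}
\E\var_\nu\xi_i\ge3v/4,\qquad i\ge C_0N .
\end{equation}
For these $i$ we have $\E\,\nu(\xi_i)^2=\bar\nu(\xi_i^2)-\E\var_\nu\xi_i\le v/4$. In the identity
\[
S_n^2-T_n^2=\sum_ii^{-1-2\alpha}\bigl(\E\var_\nu\xi_i-\E\,\nu(\xi_i)^2\bigr)
\]
all terms are nonnegative, by Lemma~\ref{l:mean}(ii). So $S_n^2-T_n^2\gtrsim N^{-2\alpha}$. With the first step this gives $S_n\asymp S_n-T_n\asymp N^{-\alpha}$, and the coverage statement follows from Theorem~\ref{t:ball}.

\emph{The error.} For $C_0N\le i\le2C_0N$, \eqref{e:link} gives $\xi_i(u)=\ip a{Au}$ with $\|a\|\lesssim1$. Gaussian integration by parts for finite $k$, followed by Lemma~\ref{l:mean}(i), shows that
\[
\E\,Z_a\nu(\xi_i)=\E\cov_\nu\bigl(\xi_i,\ip a{Au}\bigr)=\E\var_\nu\xi_i .
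\]
By \eqref{e:tail} and the Cauchy--Schwarz inequality, $\E\,\nu(\xi_i)^2\gtrsim1$. Summing over these $i$ gives $T_n^2\gtrsim N^{-2\alpha}$. \qed

\section{Technical lemmas}\label{s:tech}

We use the following known results. In (b) and (e), $C$ is a universal constant.
\begin{enumerate}
\item[(a)] Log-concavity of measures is preserved under products, continuous linear maps, weak limits, and reweighting by a continuous log-concave function. The convolution of a log-concave function with a log-concave measure is log-concave (Pr\'ekopa's theorem; see \cite{Borell}).
\item[(b)] (Borell's lemma \cite{Borell}.) If $\lambda$ is log-concave, $q$ is a continuous seminorm and $\lambda(q\le r)\ge2/3$, then $\lambda(q>tr)\le2^{-t/2}$ for $t\ge1$. In particular $\lambda(q^4)\le C\lambda(q^2)^2$.
\item[(c)] (Contraction theorem \cite{Caffarelli}, on the line.) A variable whose density is $\phi$ times a log-concave function is distributed as $\chi(G)$, with $G$ standard normal and $\chi$ nondecreasing and 1-Lipschitz.
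\item[(d)] (Gaussian isoperimetry and Poincar\'e inequality \cite{Ledoux}.) Let $G$ be standard normal in $\RR^k$. If $f$ is 1-Lipschitz and $f(G)$ has median $M$, then $\Pr(f(G)>M+t)\le\Phi(-t)$ for $t\ge0$. If $f$ is locally Lipschitz, then $\var f(G)\le\E|\nabla f(G)|^2$.
\item[(e)] (Thin-shell theorem of Klartag and Lehec \cite[Theorem 1.1]{KL}.) A log-concave vector $X$ in $\RR^j$ with mean zero and identity covariance satisfies $\var|X|^2\le Cj$.
\end{enumerate}
We also use Chebyshev's association inequality: two nondecreasing functions of one real variable have nonnegative covariance. Result (e) is needed only for Section~\ref{s:full}. In all lemmas $\Pi$ is log-concave.

\begin{lemma}\label{l:finite}
As $k\to\infty$, $\nu^h_{Z_k}\to\nu^h$ in total variation, in probability. The measure $\nu^h$ is almost surely log-concave and equivalent to $\Pi^h$.
\end{lemma}

\begin{proof}
Under $\Pr\otimes\Pi^h$ the variables $\exp(\ip{Z_k}{A_ku}-|A_ku|^2/2)$ have mean one and converge almost surely. Their limit is the positive variable $\exp(Z_{Au}-\|Au\|^2/2)$, which also has mean one. By Scheff\'e's lemma they converge in $L_1$, which gives the first claim and the equivalence. Each $\nu^h_z$ is log-concave by (a), and hence so is the limit along an almost surely convergent subsequence.
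\end{proof}

Part (ii) of the next lemma is the linear case of the bound in \cite{GLL}, adapted to sets that may depend on directions about which the data carry no information.

\begin{lemma}\label{l:data}
\begin{enumerate}
\item[(i)] For all $z,a\in\RR^k$, $\var_{\nu_z}\ip a{A_ku}\le|a|^2$. Consequently $|\nabla_z\nu_z(f)|^2\le\var_{\nu_z}f$ for every measurable $f$ of polynomial growth.
\item[(ii)] If $0<\Pi(B)<1$, then $z\mapsto\Phi^{-1}(\nu_z(B))$ is 1-Lipschitz.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|a|=1$ and $X=\ip a{A_ku}$. Differentiation under the integral gives $\partial_a\nu_z(f)=\cov_{\nu_z}(f,X)$. Split $\phi(z-A_ku)$ into the factor in direction $a$ and the remaining factors. By (a), the law of $X$ under $\nu_z$ is $\phi$ times a log-concave measure on $\RR$, up to a constant. So $X$ is distributed as $\chi(G)$, as in (c); if $X$ is degenerate we take $\chi$ constant. Then $\var X\le1$ by (d), which proves (i).

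Write $\nu_z(B)=\Phi(-t)$. Among events of this probability, the upper tail of $X$ has the largest covariance with $X$. Since $x\mapsto x-\chi(x)$ is nondecreasing,
\[
\partial_a\nu_z(B)=\cov_{\nu_z}(1_B,X)\le\cov\bigl(1_{G>t},\chi(G)\bigr)\le\cov(1_{G>t},G)=\phi(t).
\]
By the chain rule, $\partial_a\Phi^{-1}(\nu_z(B))\le1$ for every unit vector $a$.
\end{proof}

\begin{lemma}\label{l:truth}
Let $g,h\in\BB$ with $J(h)<\infty$. Almost surely, for all $f\in L_2(\nu^g)$,
\[
\nu^{g+h}(f)^2\le e^{2J(h)}\nu^g(f^2),\qquad\bigl(\nu^{g+h}(f)-\nu^g(f)\bigr)^2\le\bigl(e^{2J(h)}-1\bigr)\var_{\nu^g}f .
\]
\end{lemma}

\begin{proof}
By \eqref{e:nuz}, $d\nu_z^h/d\nu_z=\rho_h\,p(z)/p(z+A_kh)$, and similarly for $-h$. By \eqref{e:J}, $1/\rho_h\le e^{2J(h)}\rho_{-h}$. Hence
\[
\int\frac{d\nu_z}{d\nu_z^h}\,d\nu_z\le e^{2J(h)}\frac{p(z+A_kh)}{p(z)}\,\nu_z(\rho_{-h})
=e^{2J(h)}\frac{p(z+A_kh)\,p(z-A_kh)}{p(z)^2}\le e^{2J(h)},
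\]
because $p$ is log-concave by (a). Apply this with $\Pi^{g+h}$ in place of $\Pi$ and $-h$ in place of $h$. It shows that the density of $\nu_z^{g+h}$ relative to $\nu_z^g$ has second moment at most $e^{2J(h)}$, and so variance at most $e^{2J(h)}-1$. The Cauchy--Schwarz inequality gives both claims for the measures \eqref{e:nuz}. For bounded $f$ they are preserved under convergence in total variation, so Lemma~\ref{l:finite} applies. General $f$ follow by truncation.
\end{proof}

The first inequality in part (iii) of the next lemma is an instance of the behaviour of Gaussian mixtures under even log-concave perturbations; compare \cite{BK}.

\begin{lemma}\label{l:mean}
Let $\Pi$ be symmetric, and let $L$ be continuous and linear.
\begin{enumerate}
\item[(i)] The measure $\bar\nu$ is log-concave, and $\E\int(1+\|u\|^2)\,d|\nu_{Z_k}-\nu|\to0$ as $k\to\infty$.
\item[(ii)] $\E\,\nu(L)^2\le\E\var_\nu L$. For $a\in H$, $\var_\nu\ip a{Au}\le\|a\|^2$ and $\bar\nu(\ip a{Au}^2)\le2\|a\|^2$.
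\item[(iii)] Under Assumption~\ref{a:series}, $\bar\nu(L^2)\le\Pi(L^2)$ and $\bar\nu(L^2)\le3s_n^2(L)$.
\end{enumerate}
Part \textup{(ii)} and the first inequality of \textup{(iii)} also hold for $\nu_{Z_k}$ and $A_k$.
\end{lemma}

\begin{proof}
(i) The measure $\bar\nu_k=\E\nu_{Z_k}$ has density $g(A_ku)$ relative to $\Pi$, where $g=\phi*w$ and
\[
w(z)=\frac{\phi(z)}{p(z)}=\Bigl(\int e^{\ip z{A_k\mu}-|A_k\mu|^2/2}\,\Pi(d\mu)\Bigr)^{-1}.
\]
As the reciprocal of an even Laplace transform, $w$ is even, log-concave and bounded. By (a) the same holds for $g$, so $\bar\nu_k$ is log-concave. By Lemma~\ref{l:finite}, $\bar\nu_k\to\bar\nu$ in total variation. Therefore $\bar\nu$ is log-concave, and by (b) the fourth moments of $\|u\|$ under $\bar\nu$ and all $\bar\nu_k$ are uniformly bounded. The stated convergence follows from Lemma~\ref{l:finite} and the Cauchy--Schwarz inequality.

(ii) The function $z\mapsto\nu_z(L)$ is odd, so $\nu_{Z_k}(L)$ has mean zero. By (d) and Lemma~\ref{l:data}(i), its second moment is at most $\E\var_{\nu_{Z_k}}L$. The second inequality is in Lemma~\ref{l:data}(i), and the third follows from the first two. All three pass to the limit by (i).

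(iii) Write $\xi_i=\zeta_iG_i$, with independent positive scales $\zeta_i$ and standard normal variables $G_i$. In this paragraph and the next, expectations are under the prior. Given $\zeta=(\zeta_i)$, the vector $(L\mu,A_k\mu)$ is centred Gaussian. So $A_k\mu$ is a fixed vector times $L\mu$, plus an independent centred Gaussian vector. By (a), $t\mapsto\E[g(A_k\mu)\mid L\mu=t,\zeta]$ is even and log-concave, and hence nonincreasing in $|t|$. The association inequality gives
\[
\E\bigl[(L\mu)^2g(A_k\mu)\mid\zeta\bigr]\le\sum_i(Le_i)^2\zeta_i^2\ \E[g(A_k\mu)\mid\zeta].
\]

Under the prior, $\mu-\xi_ie_i$ is symmetric, log-concave and independent of $(\zeta_i,G_i)$. So $t\mapsto\E[g(A_k\mu)\mid\xi_i=t]$ is also nonincreasing in $|t|$, and therefore $\E[g(A_k\mu)\mid\zeta_i]$ is nonincreasing in $\zeta_i$. Since $\E g(A_k\mu)=1$, association gives $\E[\zeta_i^2g(A_k\mu)]\le\E\zeta_i^2=v$. Thus $\bar\nu_k(L^2)\le v\sum_i(Le_i)^2=\Pi(L^2)$, and this passes to the limit by (i).

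Finally, write $L=\ip a{K\cdot}+L'$ with $a\in H$. By (ii) and the bound just proved,
\[
\bar\nu(L^2)\le\bigl(\sqrt{2/n}\,\|a\|+\Pi(L'^2)^{1/2}\bigr)^2\le3\bigl(\|a\|^2/n+\Pi(L'^2)\bigr).
\]
Take the infimum over $a$ and use \eqref{e:sn}.
\end{proof}

\begin{lemma}\label{l:shell}
There is a universal $C$ such that every centred log-concave vector $X$ in a separable Hilbert space, with covariance $\Sigma$, satisfies $\var\|X\|^2\le C^2\|\Sigma\|_{\rm op}\tr\Sigma$.
\end{lemma}

\begin{proof}
Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\Sigma$, padded with zeros if necessary, and assume $\lambda_1>0$. Let $X_j$ be the standardized coordinates of $X$ along the eigenvectors with $\lambda_j>0$. Then
\[
\|X\|^2=\sum_j(\lambda_j-\lambda_{j+1})\sum_{i\le j}X_i^2 .
\]
By (e) and Minkowski's inequality, the standard deviation of this sum is at most a constant times
\[
\sum_j(\lambda_j-\lambda_{j+1})\sqrt j=\sum_j\lambda_j\bigl(\sqrt j-\sqrt{j-1}\bigr)\le\lambda_1\sqrt{j_0}+\frac{\tr\Sigma}{2\sqrt{j_0}},
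\]
for any integer $j_0\ge1$. Take $j_0=\lceil\tr\Sigma/\lambda_1\rceil$.
\end{proof}

\end{document}
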